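\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Wasserstein rates at and beyond Katz's bound]{Wasserstein rates for Kloosterman sums\\ at and beyond Katz's bound}
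\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_q$ be the distribution of the normalized Kloosterman sums over $\F_q$. When $q$ is a power of $2$ or $3$, we prove that its
quadratic Wasserstein distance to the Sato--Tate law is $O(q^{-5/12+\eps})$. Katz's moment bounds cannot give an exponent larger than
$\frac13$. For these fields we improve Rahimi's bounds for $W_s$ by a power of $q$, for every $1\le s\le\infty$ and in both the trace
and the angle metric.

For arbitrary $q$ we determine exactly what Katz's bounds imply in the angle metric: the rate is $q^{-1/3}$ for $s<3$,
$q^{-1/3}(\log q)^{1/3}$ for $s=3$ and $q^{-1/6-1/(2s)}$ for $s>3$. This is a case of a theorem on compact Lie groups, in which the
transition occurs when $s$ equals the dimension. That theorem is sharp for every $s$ and every semisimple group, logarithm included,
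and it applies to hyper-Kloosterman sums of all ranks.
\end{abstract}

\maketitle

\section{Introduction}

This paper improves the main theorem of Rahimi \cite{Rah} in two ways. We find the exact Wasserstein rates that follow from moment
bounds of Katz type, and in characteristics $2$ and $3$ we prove that Kloosterman sums equidistribute faster than these rates.

For a nontrivial additive character $\psi$ of $\F_q$, put
\[
\Kl(a;q)=q^{-1/2}\sum_{x\in\F_q^\times}\psi(x+a/x),\qquad \mu_q=\frac1{q-1}\sum_{a\in\F_q^\times}\delta_{\Kl(a;q)} .
\]
Let $\ST$ be the Sato--Tate law on $[-2,2]$. For a probability $\mu$ on $[-2,2]$, let $\mu^\theta$ be its image on $[0,\pi]$ under
$2\cos\theta\mapsto\theta$, and let $\widehat\mu(k)=\int U_k\,d\mu$, where $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. As in \cite{Rah}, distances on
$[-2,2]$ are said to be in the \emph{trace metric}, and distances on $[0,\pi]$ in the \emph{angle metric}. Katz \cite[Ch.~13]{Katz} proved
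\begin{equation}\label{eq:katz}
|\widehat{\mu_q}(k)|\le(k+1)q^{-1/2}\qquad(k\ge1).
\end{equation}
Kowalski and Untrau \cite{KU} deduced $W_1(\mu_q,\ST)\ll q^{-1/3}$, and Rahimi \cite[Thm.~A]{Rah} deduced bounds of all orders. He also
showed that his exponents are the best that bounds of the type \eqref{eq:katz} can give, except possibly for $2<s<6$ in the angle metric.

Our statement includes the hyper-Kloosterman sums
$\Kl_n(a;q)=q^{-(n-1)/2}\sum_{x_1\cdots x_n=a}\psi(x_1+\dots+x_n)$, $n\ge2$. Katz writes $(-1)^{n-1}\Kl_n(a;q)=\tr\Theta_a$ for a
conjugacy class $\Theta_a$ in a compact group $G$. This group is $\mathrm{USp}(n)$ for $n$ even and $\SU(n)$ for $nq$ odd. In the remaining
case it is $\mathrm{SO}(n)$, or $G_2$ if $n=7$. Let $\mu_{n,q}$ be the average over $a\in\F_q^\times$ of the invariant probabilities on the
classes $\Theta_a$. Every group below carries a fixed bi-invariant Riemannian metric, and $m$ is its Haar probability. For $0<\eta\le1$ put
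\[
R_{s,d}(\eta)=\begin{cases}\eta^{2/d},&1\le s<d,\\ \eta^{2/d}\bigl(\log(2/\eta)\bigr)^{1/d},&s=d,\\ \eta^{1/d+1/s},&d<s\le\infty.\end{cases}
\]

\begin{lthm}\label{thm:A}
Let $\psi$ be any nontrivial additive character of $\F_q$.
\begin{enumerate}
\item For every $q$,
\[
W_s(\mu_q^\theta,\ST^\theta)\ll_s\begin{cases}q^{-1/3},&1\le s<3,\\ q^{-1/3}(\log q)^{1/3},&s=3,\\ q^{-\frac16-\frac1{2s}},&3<s\le\infty.\end{cases}
\]
\item If $q$ is a power of $2$ or of $3$, then for every $\eps>0$
\[
W_2(\mu_q,\ST)\le2W_2(\mu_q^\theta,\ST^\theta)\ll_\eps q^{-\frac5{12}+\eps},
\]
and for $2\le s\le\infty$
\[
W_s(\mu_q,\ST)\ll_\eps q^{-\frac5{18}-\frac5{18s}+\eps},\qquad W_s(\mu_q^\theta,\ST^\theta)\ll_\eps q^{-\frac3{16}-\frac{11}{24s}+\eps}.
\]
\item For every $q$, $n\ge2$ and $1\le s\le\infty$, we have $W_s(\mu_{n,q},m)\ll_{n,s}R_{s,\dim G}(q^{-1/2})$.
\end{enumerate}
\end{lthm}

The bound in (3) passes to the conjugacy classes and to the sums $\Kl_n(a;q)$ themselves, since these are Lipschitz images. The table
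gives the exponents $\gamma$ in the bounds $q^{-\gamma}$, ignoring logarithms and $\eps$.
\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|cc|ccc}
&\multicolumn{2}{c|}{trace metric}&\multicolumn{3}{c}{angle metric}\\
&\cite{Rah}&char.\ $2,3$&\cite{Rah}&all $q$&char.\ $2,3$\\ \hline
$1\le s\le2$&$\frac13$&$\frac5{12}$&$\frac13$&$\frac13$&$\frac5{12}$\\
$2<s\le3$&$\frac13$&$\frac5{18}+\frac5{18s}$&$\frac5{24}+\frac1{4s}$&$\frac13$&$\frac3{16}+\frac{11}{24s}$\\
$3<s\le6$&$\frac14+\frac1{4s}$&$\frac5{18}+\frac5{18s}$&$\frac5{24}+\frac1{4s}$&$\frac16+\frac1{2s}$&$\frac3{16}+\frac{11}{24s}$\\
$6<s\le\infty$&$\frac14+\frac1{4s}$&$\frac5{18}+\frac5{18s}$&$\frac16+\frac1{2s}$&$\frac16+\frac1{2s}$&$\frac3{16}+\frac{11}{24s}$
\end{tabular}
\end{center}
For every $s$ and in both metrics, the exponent in characteristics $2$ and $3$ is strictly larger than the one for all $q$.

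Parts (1) and (3) come from a statement about arbitrary measures. For a representation $\pi$ write $\pi(\mu)=\int\pi\,d\mu$, and consider
the condition
\begin{equation}\label{eq:gap}
\|\pi(\mu)\|_{\mathrm{op}}\le\eta\qquad\text{for every nontrivial irreducible unitary }\pi.
\end{equation}
If $\mu$ is central, that is, invariant under conjugation, this says $|\int\chi_\pi\,d\mu|\le\eta\dim\pi$. On $\SU_2$ it is the hypothesis
$|\widehat\mu(k)|\le\eta(k+1)$ of \cite[Thm.~B]{Rah}.

\begin{lthm}\label{thm:B}
Let $G$ be a compact connected Lie group of dimension $d\ge3$, and let $\mu$ be a probability on $G$ satisfying \eqref{eq:gap} with
$0<\eta\le1$. There is a coupling $(X,Y)$ of $\mu$ and $m$ such that
\[
\dist(X,Y)\ll_G\eta^{1/d}\ \text{ almost surely},\qquad \PP\bigl(\dist(X,Y)>v\bigr)\ll_G\eta^2v^{-d}\quad(v>0).
\]
Consequently $W_s(\mu,m)\ll_{G,s}R_{s,d}(\eta)$ for $1\le s\le\infty$.
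\end{lthm}

\begin{lthm}\label{thm:C}
Let $G$ be a compact connected semisimple Lie group of dimension $d$, and let $\eta>0$ be sufficiently small. There are central
probabilities $\mu_1,\mu_2$ satisfying \eqref{eq:gap} such that
\[
W_s(\mu_1,m)\gg_{G}R_{s,d}(\eta)\quad(1\le s\le d),\qquad W_s(\mu_2,m)\gg_GR_{s,d}(\eta)\quad(d<s\le\infty).
\]
For $G=\SU_2$, the bounds for $\mu_1$ also hold in the trace metric.
\end{lthm}

\subsection*{Main contributions}
Theorems~\ref{thm:B} and \ref{thm:C} settle Question~3 of \cite[\S9]{Rah}. The optimal exponent of $\eta$ in the angle metric is
$\min(\frac23,\frac13+\frac1s)$, and the logarithm at $s=3$ is needed in both metrics. They also give the hyper-Kloosterman analogues of these
angle bounds, which is part of Question~4 there. For $s>3$ the rate in Theorem~\ref{thm:A}(1) is the true order for an arithmetic
family, namely the Legendre curves over $\F_{p^2}$ (Corollary~\ref{cor:legendre}).

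Question~1 of \cite{Rah} asks whether the exponent $\frac13$ for $W_2$ can be exceeded over prime fields. Theorem~\ref{thm:A}(2) gives a
positive answer to the same question over fields of characteristic $2$ or $3$. We do not reach the expected exponent $\frac12$. In
characteristic at least $5$ we do not improve the bounds of \cite{Rah} in the trace metric.

\subsection*{Related work}
The case $s=1$ of Theorem~\ref{thm:A}(3) is due to Kowalski and Untrau \cite{KU}. Under \eqref{eq:gap}, the smoothing inequality of Borda and
Cuenin \cite[Thm.~4]{BC} gives $\eta^{2/d}$ for $s\le2$, and the weaker rate $\eta^{s/(d(s-1))}$ for $2<s<\infty$. Transport along a continuity
equation goes back to Moser \cite{Moser}, and was applied to matching problems in \cite{AST}. The scales $\eta^{1/d}$ and $\eta^{2/d}$ are familiar
as covering and almost covering radii for Hecke points, where the second comes from a variance estimate \cite{PS}. What we add is a flow
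of speed at most $1$, which turns such an estimate into a single coupling that is good for all $s$.

In characteristics $2$ and $3$, Kloosterman sums are counted by class numbers \cite{LW,KL}, and the resulting link with Hecke
operators is used in \cite{SV,GSV}. To bound the Hecke traces we adapt the method of Iwaniec \cite{Iw} and Luo and Sarnak \cite{LS} for the
prime geodesic theorem. Its mean square form is due to Cherubini and Guerreiro \cite{CG} and to Balog, Bir\'o, Harcos and Maga \cite{BBHM}.
Our exponent $\frac5{12}$ is the counterpart of the exponent $\frac7{12}$ in \cite{BBHM}.

\subsection*{Organization}
After the preliminaries of \S\ref{sec:prelim}, we prove Theorem~\ref{thm:B} in \S\ref{sec:flow} and Theorem~\ref{thm:C} in \S\ref{sec:sharp}.
The moment estimates in characteristics $2$ and $3$ occupy \S\ref{sec:hecke}. Theorem~\ref{thm:A} is deduced in \S\ref{sec:proofs}, and
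\S\ref{sec:questions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $G$, $s$ and $\eps$, and the value of $\eps$ may change from line to line.

\subsection*{Bump functions}
Let $G$ be compact and connected, of dimension $d$. Norms of functions are taken with respect to $m$. For irreducible $\pi$, let
$d_\pi=\dim\pi$ and let $\lambda_\pi$ be the eigenvalue of $-\Delta$ on its matrix coefficients. We put $(\mu*\Phi)(g)=\int\Phi(x^{-1}g)\,d\mu(x)$. Then
$\pi(\mu*\Phi)=\pi(\mu)\pi(\Phi)$, and Fourier inversion gives $\|\Phi\|_\infty\le\sum_\pi d_\pi\|\pi(\Phi)\|_{\tr}$, where $\|\cdot\|_{\tr}$ is the trace norm.

A \emph{bump of width} $u\le1$ is a smooth function supported in the ball $B(1,u)$ whose derivatives of each order $j\ge0$ are
$O_j(u^{-d-j})$.

\begin{lemma}\label{lem:bump}
A bump $\Phi$ of width $u$ satisfies $\|\Phi\|_1\ll1$ and $\|\Phi\|_2\ll u^{-d/2}$. For all $\Lambda,A\ge0$,
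\[
\sum_{\lambda_\pi\ge\Lambda}d_\pi\|\pi(\Phi)\|_{\tr}\ll_Au^{-d}(1+u^2\Lambda)^{-A}.
\]
\end{lemma}
\begin{proof}
The first two bounds are clear. We have $\|\pi(\Phi)\|_{\tr}\le d_\pi^{1/2}\|\pi(\Phi)\|_{\mathrm{HS}}$. By Cauchy--Schwarz and Plancherel, for any integer
$M\ge1$ the sum is at most
\[
\Bigl(\sum_{\lambda_\pi\ge\Lambda}d_\pi^2(1+u^2\lambda_\pi)^{-2M}\Bigr)^{1/2}\bigl\|(1-u^2\Delta)^M\Phi\bigr\|_2 .
\]
The last factor is $O_M(u^{-d/2})$. Take $M$ large and use Weyl's law $\sum_{\lambda_\pi\le x}d_\pi^2\ll1+x^{d/2}$.
\end{proof}

\subsection*{The group $\SU_2$}
We view $\SU_2$ as the unit sphere $S^3$ and put $\theta(g)=\dist(1,g)$, so that $\tr g=2\cos\theta(g)$. The character of $\Sym^k$ is
$\chi_k=U_k\circ\tr$, with Laplace eigenvalue $k(k+2)$. A probability $\mu$ on $[-2,2]$ is the trace law of a unique central probability
$\tilde\mu$, and $\ST$ corresponds to $m$. The Lipschitz property of $\theta$ and $\cos$ gives
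\begin{equation}\label{eq:lip}
\tfrac12W_s(\mu,\ST)\le W_s(\mu^\theta,\ST^\theta)\le W_s(\tilde\mu,m).
\end{equation}
The second inequality is in fact an equality \cite[Lemma~2.2]{Rah}. On the line the monotone coupling is optimal for all $s$ at once.
Hence, in either metric,
\begin{equation}\label{eq:interp}
W_s\le W_\infty^{1-2/s}W_2^{2/s}\qquad(2\le s\le\infty).
\end{equation}

\begin{lemma}\label{lem:23}
Every probability $\mu$ on $[-2,2]$ satisfies $W_\infty(\mu,\ST)\ll W_2(\mu^\theta,\ST^\theta)^{2/3}$.
\end{lemma}
\begin{proof}
Let $T\colon(0,\pi)\to[0,\pi]$ be the nondecreasing map that sends $\ST^\theta=\frac2\pi\sin^2t\,dt$ to $\mu^\theta$. Suppose that $T(\tau)=\tau+w$ with $w>0$;
the case $w<0$ is symmetric. Let $M$ be the maximum of $\sin$ on $[\tau,\tau+w]$. For $t\in[\tau+\frac w4,\tau+\frac w2]$ we have $T(t)-t\ge w/2$ by
monotonicity, and $\sin t\ge M/4$ by concavity. So $W_2(\mu^\theta,\ST^\theta)^2\gg w^3M^2\ge(wM)^3$. On the other hand,
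$|2\cos T(\tau)-2\cos\tau|\le2wM$.
\end{proof}

\section{A flow of bounded speed: proof of Theorem~\ref{thm:B}}\label{sec:flow}

Let $E_1,\dots,E_d$ be an orthonormal basis of the Lie algebra, regarded as left-invariant vector fields. Let $Z=\sum Z_iE_i$ be a
random vector with a fixed smooth even density supported in the unit ball, and put $Z_0=1$. Fix $u_0\le1$ smaller than the injectivity
radius. For $0<u\le u_0$ and $0\le i\le d$, define $\Phi_{u,i}$ by
\[
\int f\,\Phi_{u,i}\,dm=\E\bigl[Z_if(\exp uZ)\bigr]\qquad(f\in C(G)).
\]
These are bumps of width $u$, with integral $1$ for $i=0$ and integral $0$ for $i\ge1$. Given a probability $\mu$, put
\[
a(u)=\max_i\|(\mu-m)*\Phi_{u,i}\|_2,\qquad b(u)=\max_i\|(\mu-m)*\Phi_{u,i}\|_\infty .
\]

\begin{prop}\label{prop:flow}
There is a coupling $(X,Y)$ of $\mu$ and $m$ for which $D=\dist(X,Y)$ satisfies
\begin{align}
\|D\|_{L^\infty}&\ll b(u_0)+\int_0^{u_0}\min(1,b(u))\,du,\label{eq:flow1}\\
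\|(D-v)_+\|_{L^2}&\ll b(u_0)+\int_v^{u_0}a(u)\,du\qquad(0<v\le u_0).\label{eq:flow2}
\end{align}
\end{prop}
\begin{proof}
We may assume $b(u_0)\le\frac12$, since $G$ has finite diameter. The heat kernel is a central probability density, so convolving $\mu$
with it does not increase $a$ or $b$. Both conclusions pass to weak limits of couplings. We may therefore also assume that $\mu$ has a
smooth positive density $\rho_0$.

\emph{The flow.} For $0\le u\le u_0$ put
\[
\rho_u(g)=\E\,\rho_0(g\exp(-uZ)),\qquad j_u(g)=\E\bigl[Z\,\rho_0(g\exp(-uZ))\bigr].
\]
These are smooth in $(u,g)$, with $\rho_u>0$ and $|j_u|\le\rho_u$. For $u>0$, the function $\rho_u-1$ and the components of $j_u$ are the functions
$(\mu-m)*\Phi_{u,i}$. The fields $E_i$ have zero divergence, and $\exp(tZ)$ commutes with $\exp(-uZ)$. Hence
\[
\dv j_u(g)=\E\,\frac d{dt}\Big|_{t=0}\rho_0\bigl(g\exp(tZ)\exp(-uZ)\bigr)=-\partial_u\rho_u(g).
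\]
So if $X=X_0$ has law $\mu$ and $X_u$ follows the vector field $j_u/\rho_u$, then $X_u$ has density $\rho_u$.

\emph{The speed.} Let $V_u=|j_u/\rho_u|(X_u)$, so that $V_u\le1$. If $b(u)\le\frac12$, then $\rho_u\ge\frac12$ and $V_u\ll b(u)$. Thus always
$V_u\ll\min(1,b(u))$. Using $|j_u|\le\rho_u$ on the set where $\rho_u<\frac12$, we also get
\[
\E V_u^2=\int\frac{|j_u|^2}{\rho_u}\,dm\le2\|j_u\|_2^2+m\{\rho_u<\tfrac12\}\le2\|j_u\|_2^2+4\|\rho_u-1\|_2^2\ll a(u)^2 .
\]

\emph{The last step.} Solve $\Delta F=\rho_{u_0}-1$. The gradient of the Green function is integrable, so $\|\nabla F\|_\infty\ll b(u_0)$. The
densities $\rho^t=(1-t)\rho_{u_0}+t$, $0\le t\le1$, are at least $\frac12$ and satisfy $\partial_t\rho^t+\dv\nabla F=0$. The flow of $\nabla F/\rho^t$ therefore
moves $X_{u_0}$ by $O(b(u_0))$ to a point $Y$ of law $m$.

Altogether $D\le\int_0^{u_0}V_u\,du+O(b(u_0))$, which gives \eqref{eq:flow1}. Since $\int_0^vV_u\,du\le v$, Minkowski's inequality gives
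\eqref{eq:flow2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:gap}, Plancherel, Fourier inversion and Lemma~\ref{lem:bump},
\begin{equation}\label{eq:ab}
a(u)\ll\eta u^{-d/2},\qquad b(u)\ll\eta u^{-d}.
\end{equation}
So \eqref{eq:flow1} gives $D\ll\eta^{1/d}$. Since $d>2$, \eqref{eq:flow2} gives $\|(D-v)_+\|_{L^2}\ll\eta v^{1-d/2}$, and therefore
$\PP(D>2v)\ll\eta^2v^{-d}$ for $v\le u_0$. Larger $v$ are covered by monotonicity, because $D$ is bounded. For $s<\infty$,
\[
W_s(\mu,m)^s\le\E D^s\ll\int_0^{C\eta^{1/d}}v^{s-1}\min(1,\eta^2v^{-d})\,dv\ll R_{s,d}(\eta)^s,
\]
as one sees by splitting the integral at $v=\eta^{2/d}$.
\end{proof}

\section{Optimality: proof of Theorem~\ref{thm:C}}\label{sec:sharp}

An atom gives the lower bound for $s>d$. For $s\le d$ we place oscillations of frequencies $2^j$ on disjoint sets. Each one uses its own
range of representations, and at $s=d$ each one costs the same amount to transport.

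\subsection{An atom}\label{ss:atom}
Let $\mu_2=(1-\eta)m+\eta\delta_1$. Then $\pi(\mu_2)=\eta I$ for every nontrivial irreducible $\pi$. For a small constant $c$, the ball
$B(1,c\eta^{1/d})$ has Haar measure at most $\eta/2$. In any coupling, with probability at least $\eta/2$ we have $X=1$ while $Y$ lies outside this
ball. Hence $W_s(\mu_2,m)\gg\eta^{1/d+1/s}$.

\subsection{Oscillations at many scales}
Let $\mathfrak t$ be the Lie algebra of a maximal torus $T$, and let $r=\dim T<d$. Fix a closed ball $B$ in the open positive Weyl chamber, so
close to $0$ that $(xT,t)\mapsto x\exp(t)x^{-1}$ embeds $G/T\times B$ in $G$. A smooth function $F$ supported in the interior of $B$ defines a
smooth class function on $G$, also written $F$, with a comparable Lipschitz constant.

Let $\delta$ be the Weyl denominator, which does not vanish on $B$. Let $\xi_\pi$ be the highest weight of $\pi$ plus half the sum of the
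positive roots. Weyl's integration, character and dimension formulas give $\int F\,dm=c_G\int_BF|\delta|^2\,dt$ and
\begin{equation}\label{eq:weyl}
\int F\chi_\pi\,dm=c_G\sum_{w}\sgn(w)\int_BF(t)\overline{\delta(t)}e^{i\langle w\xi_\pi,t\rangle}dt,\qquad d_\pi\asymp\prod_{\alpha>0}\langle\xi_\pi,\alpha\rangle .
\end{equation}
Here $w$ runs over the Weyl group, and there are $(d-r)/2$ positive roots $\alpha$.

Fix $\xi_0\in\mathfrak t$ such that the closed ball $\Omega$ with centre $\xi_0$ and radius $2$ lies in the open chamber. Put
$\varphi(y)=\langle\xi_0,y\rangle+|y|^2/2$. Fix a nonzero smooth function $A\colon\mathfrak t\to[0,1]$ supported in the open unit ball, and a number $\beta$ with
$2/(d+r)<\beta<2/d$. Let $K$ run over the powers of $2$ with
\[
\eta^{-\beta}\le K\le c_1\eta^{-2/d},\qquad\text{and put}\qquad\ell_K=(\eta^2K^d)^{1/r}.
\]
There are $\asymp\log(1/\eta)$ such $K$. The choice of $\beta$ ensures that $K\ell_K\ge\eta^{-\gamma}$ for a fixed $\gamma>0$. Also $\sum\ell_K\ll c_1^{d/r}$, so
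for a small constant $c_1$ there are disjoint balls $B(t_K,\ell_K)$ inside $B$. Define
\[
F_K(t_K+\ell_Ky)=A(y)\cos\bigl(K\ell_K\varphi(y)\bigr),\qquad F=\sum_KF_K .
\]
Then $|F|\le1$.

\begin{lemma}\label{lem:chirp}
We have $\int F\chi_\pi\,dm\ll\eta d_\pi$ for every irreducible $\pi$, and $\int F\,dm\ll\eta^{10}$.
\end{lemma}
\begin{proof}
Let $I_K(\xi)=\int F_K\overline\delta\,e^{i\langle\xi,t\rangle}dt$. In the variable $y$, this is $\ell_K^r$ times a sum of two integrals with uniformly smooth
amplitudes and phases $K\ell_K(\pm\varphi(y)+\langle\xi/K,y\rangle)$. These phases are quadratic with Hessian $\pm K\ell_KI$. So, uniformly in $\xi$,
\[
I_K(\xi)\ll\ell_K^r(K\ell_K)^{-r/2}=\eta K^{(d-r)/2}.
\]
If $\xi\notin K\Omega\cup-K\Omega$, the gradients have length at least $K\ell_K$ on the unit ball, and repeated integration by parts gives
$I_K(\xi)\ll\eta^{11}$.

If $w\xi_\pi\in\pm K\Omega$, then $|\xi_\pi|\asymp K$ and $d_\pi\asymp K^{(d-r)/2}$. For a given $\pi$ this happens for $O(1)$ values of $K$. For the trivial
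representation it does not happen when $\eta$ is small. Now apply \eqref{eq:weyl}.
\end{proof}

Let $\kappa=\int F\,dm$ and $\mu_1=(1+c_2(F-\kappa))\,m$. By Lemma~\ref{lem:chirp}, for a small constant $c_2>0$ this is a central probability with
$\mu_1\le2m$ that satisfies \eqref{eq:gap}. Writing $\cos^2x=\frac12+\frac12\cos2x$ and integrating by parts, we find
$\int F_K^2\,dm\asymp\ell_K^r$. The supports are disjoint, so
\[
\int F_K\,d(\mu_1-m)=c_2\int F_K^2\,dm-c_2\kappa\int F_K\,dm\gg\ell_K^r .
\]

Let $(X,Y)$ be any coupling of $\mu_1$ and $m$, and let $D=\dist(X,Y)$. Let $\mathcal E_K$ be the event that $X$ or $Y$ lies in the support of
$F_K$. Then $\PP(\mathcal E_K)\ll\ell_K^r$, and at most two of these events occur together. Since $F_K$ is $O(K)$-Lipschitz, H\"older's
inequality gives
\[
\ell_K^r\ll\E\bigl[F_K(X)-F_K(Y)\bigr]\ll K\,\E[D\mathbf 1_{\mathcal E_K}]\ll K\,\ell_K^{r(1-1/s)}\,\E[D^s\mathbf 1_{\mathcal E_K}]^{1/s}.
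\]
Summing the resulting lower bounds for $\E[D^s\mathbf 1_{\mathcal E_K}]$, we obtain
\[
\E D^s\gg\sum_K\ell_K^rK^{-s}=\eta^2\sum_KK^{d-s}\gg R_{s,d}(\eta)^s\qquad(1\le s\le d).
\]

For $G=\SU_2$, the interval $B$ stays away from the angles $0$ and $\pi$. So $F_K$ is an $O(K)$-Lipschitz function of the trace, and the same
argument applies to couplings of the trace laws. This proves Theorem~\ref{thm:C}.\qed

\section{Beyond Katz's bound in characteristics \texorpdfstring{$2$ and $3$}{2 and 3}}\label{sec:hecke}

In this section $q$ is a sufficiently large power of $p\in\{2,3\}$. Changing $\psi$ only permutes the sums $\Kl(a;q)$, so $\mu_q$ does not depend
on $\psi$. We prove the following.

\begin{theorem}\label{thm:moments}
Let $1\le K\le q^{1/2}$.
\begin{enumerate}
\item $\sum_{1\le k\le K}|\widehat{\mu_q}(k)|^2\ll K^2q^{-5/6+\eps}$.
\item If $\Phi$ is a linear combination of matrix coefficients of the representations $\Sym^k$ of $\SU_2$ with $k\le K$, then
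$\|(\tilde\mu_q-m)*\Phi\|_\infty\ll K^2q^{-3/8+\eps}\|\Phi\|_1$.
\end{enumerate}
\end{theorem}

For comparison, \eqref{eq:katz} gives $K^3q^{-1}$ in (1) and $K^3q^{-1/2}\|\Phi\|_1$ in (2).

\subsection{Moments as Hecke traces}
Put $P=4$ if $p=2$ and $P=3$ if $p=3$. For even $k$, let $N=1$ and $\nu=1$. For odd $k$, let $N=P$ and let $\nu$ be the nontrivial character
modulo $P$. In both cases $\nu$ is real and primitive, so $S_{k+2}(\Gamma_0(N),\nu)$ has an orthogonal basis $\cH_k$ of newforms. Write the
Fourier coefficients of $f\in\cH_k$ as $\lambda_f(n)n^{(k+1)/2}$. Then $|\lambda_f(n)|\le\tau(n)$ by Deligne's bound, where $\tau$ is the divisor function. Put
\[
\cT_k(Q)=\sum_{f\in\cH_k}\lambda_f(Q).
\]

\begin{lemma}\label{lem:trace}
For $k\ge1$,
\[
\widehat{\mu_q}(k)=(-1)^{k+1}\frac{\sqrt q}{q-1}\Bigl(\cT_k(q)-\mathbf 1_{2\mid k}\,\cT_k(q/p^2)\Bigr)+O(k/q).
\]
\end{lemma}
\begin{proof}
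By Lachaud and Wolfmann \cite{LW} and Katz and Livn\'e \cite{KL}, the values of $-\sqrt q\,\Kl(a;q)$ are the integers $t\equiv1\pmod P$ with
$t^2<4q$. The value $t$ is taken $H(4q-t^2)$ times, where $H$ is the Kronecker--Hurwitz class number. The Eichler--Selberg formula
\cite[Thm.~3]{Popa} (see also \cite{SV,GSV}) reads, in this case,
\[
\tr\bigl(T_q\mid S_{k+2}(\Gamma_1(P))\bigr)=-1-q^{k/2}\sum_{\substack{t^2<4q\\ t\equiv1\ (P)}}H(4q-t^2)\,U_k(t/\sqrt q).
\]
The sum on the right is $(-1)^k(q-1)\widehat{\mu_q}(k)$.

For odd $k$, the left side is $q^{(k+1)/2}\cT_k(q)$. For even $k$, the space is $S_{k+2}(\Gamma_0(P))$, on which $T_q$ is a power of $T_p$. We
decompose it by newform theory, writing $q=p^e$. On the old space of a form $f$ of level $1$, the nonzero eigenvalues of $T_p$ are
$p^{(k+1)/2}\alpha^{\pm1}$, where $\alpha+\alpha^{-1}=\lambda_f(p)$. Moreover $\alpha^e+\alpha^{-e}=\lambda_f(q)-\lambda_f(q/p^2)$. Each of the $O(k)$ newforms of level $p$
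gives one nonzero eigenvalue, equal to $\pm p^{k/2}$. Newforms of level $4$ give the eigenvalue $0$. The lemma follows.
\end{proof}

\subsection{Removing the harmonic weights}
From now on we fix the parity of $k\ge1$, and all sums over $k$ are restricted to that parity. We use three standard results. Let
$\omega_f=\Gamma(k+1)(4\pi)^{-k-1}\|f\|^{-2}$, where $\|f\|$ is the Petersson norm.

First, Petersson's formula \cite[Prop.~14.5]{IK} states that
\begin{equation}\label{eq:pet}
\sum_{f\in\cH_k}\omega_f\overline{\lambda_f(a)}\lambda_f(b)=\delta_{a,b}-2\pi i^{-k}\sum_{N\mid c}\frac{S_\nu(a,b;c)}cJ_{k+1}\Bigl(\frac{4\pi\sqrt{ab}}c\Bigr).
\end{equation}
The twisted Kloosterman sums satisfy $S_\nu(a,b;c)\ll\tau(c)(a,b,c)^{1/2}c^{1/2}$ \cite[Thm.~9.2]{KnL}. Since $J_{k+1}(x)\ll x$ uniformly in $k$, it
follows that $\sum_{f\in\cH_k}\omega_f\ll1$.

Second, the spectral large sieve (\cite[Thm.~2]{DI}, and \cite[Prop.~4.7]{Dra} with a character) states that
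\begin{equation}\label{eq:sieve}
\sum_{k\le K}(k+1)\sum_{f\in\cH_k}\omega_f\Bigl|\sum_{n\le M}a_n\lambda_f(n)\Bigr|^2\ll M^\eps(K^2+M)\sum_{n\le M}|a_n|^2 .
\end{equation}

Third, let
\[
L_f(z)=\sum_{(l,N)=1}\ \sum_{n\ge1}\frac{\nu(n)\lambda_f(n^2)}{(l^2n)^z}.
\]
This is $L(z,\Ad f)$ if $N=1$, and $(1-p^{-z})L(z,\Ad f)$ if $N=P$. The function $L(z,\Ad f)$ is entire and self-dual, with bounded conductor
and gamma factor $\Gamma_\R(z+1)\Gamma_{\mathbb C}(z+k+1)$ \cite{Shi,GJ}. We have $\sum|\lambda_f(n)|^2n^{-z}=\zeta(z)L_f(z)/L(2z,\nu^2)$, so Rankin--Selberg
unfolding gives
\begin{equation}\label{eq:RS}
\omega_f^{-1}=c_N(k+1)L_f(1),
\end{equation}
where $c_N$ depends only on $N$.

\begin{lemma}\label{lem:second}
For $K\ge1$ and real $t$,
\[
\sum_{k\le K}(k+1)\sum_{f\in\cH_k}\omega_f|L_f(\tfrac12+it)|^2\ll K^{2+\eps}(1+|t|)^4 .
\]
\end{lemma}
\begin{proof}
Put $M=K(1+|t|)^{3/2}$, so that the analytic conductor is $O(M^2)$. Let $A_f(j)$ be the coefficients of $L(z,\Ad f)$. We apply the
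approximate functional equation \cite[Thm.~5.3]{IK}, truncate it at $M^{1+\eps}$, and write its weight as a Mellin integral on the line of
real part $\eps$. With Stirling's formula this gives, uniformly for $k\le K$,
\[
|L_f(\tfrac12+it)|\ll1+M^\eps\int_\R\Bigl|\sum_{j\le M^{1+\eps}}\frac{A_f(j)}{j^{1/2+\eps+i(t+y)}}\Bigr|e^{-y^2/2}\,dy .
\]
Here $A_f(j)=\sum\nu(n)\lambda_f(n^2)$, the sum being over the factorizations $j=hl^2n$ with $h\mid N^\infty$ and $(l,N)=1$. Fix $h$, $l$ and $y$, and apply
\eqref{eq:sieve} to the sum over $n$. Its coefficients are supported on the squares $n^2\le M^{2+2\eps}$ and have bounded $\ell^2$ norm, so
its weighted mean square is $O(M^{2+\eps})$. The sum of $(hl^2)^{-1/2-\eps}$ over $h$ and $l$ converges, and Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $Q\in\{q,q/p^2\}$, $1\le K\le q^{1/2}$ and $1\le Y\le q$. Put $X_n=4\pi n\sqrt Q$. Then, for $k\le K$,
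\begin{equation}\label{eq:decomp}
\cT_k(Q)=\sum_{n\ge1}\beta_n\sum_{c\ge1}\alpha_{n,c}\,i^{-k}(k+1)J_{k+1}(X_n/c)+\mathcal R_k,
\end{equation}
where $\beta_n$ and $\alpha_{n,c}$ depend on $k$ only through its parity, and
\[
\beta_n\ll n^{-1}e^{-n/Y},\qquad\alpha_{n,c}\ll c^{-1/2+\eps}(n^2,c)^{1/2},\qquad\sum_{k\le K}|\mathcal R_k|^2\ll q^\eps K^3/Y .
\]
\end{lemma}
\begin{proof}
Mellin inversion and a shift of contour give
\[
L_f(1)=\sum_{n\ge1}\frac{\nu(n)\lambda_f(n^2)}n\sum_{(l,N)=1}\frac{e^{-l^2n/Y}}{l^2}-I_f,\qquad I_f=\frac1{2\pi i}\int_{(-1/2)}L_f(1+z)\Gamma(z)Y^z\,dz .
\]
By \eqref{eq:RS}, $\cT_k(Q)=c_N(k+1)\sum_f\omega_fL_f(1)\lambda_f(Q)$. Insert the formula for $L_f(1)$. For $(n,N)=1$ the number $\lambda_f(n^2)$ is real,
so \eqref{eq:pet} applies with $a=n^2$ and $b=Q$. Its Kloosterman term is the double sum in \eqref{eq:decomp}, with
$\alpha_{n,c}=\mathbf 1_{N\mid c}\,S_\nu(n^2,Q;c)/c$.

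The diagonal term needs $n^2=Q$, so it is $O(kq^{-1/2})$. The sum of its squares is $O(K^3/q)$, which is admissible. The remaining term is
$-c_N(k+1)\sum_f\omega_fI_f\lambda_f(Q)$. We use $\lambda_f(Q)\ll q^\eps$, Cauchy--Schwarz, $\sum_f\omega_f\ll1$ and Lemma~\ref{lem:second} to bound the sum of its
squares by
\[
q^\eps K\sum_{k\le K}(k+1)\sum_{f\in\cH_k}\omega_f|I_f|^2\ll q^\eps K^3/Y.\qedhere
\]
\end{proof}

\subsection{Summing over the weight}
The Bessel functions in \eqref{eq:decomp} are the Fourier coefficients of a plane wave on $\SU_2$. Indeed, differentiating the
Jacobi--Anger expansion of $e^{-ix\cos\theta}$ in $\theta$ gives
\begin{equation}\label{eq:wave}
\sum_{k=0}^\infty i^{-k}(k+1)J_{k+1}(x)\,\chi_k(g)=\frac x2\,e^{-ix\cos\theta(g)},
\end{equation}
where, for once, $k$ has both parities. We also need the standard bound
\begin{equation}\label{eq:J}
J_{k+1}(x)\ll x^{-1/2}\qquad(x\ge2k+2).
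\end{equation}
For fixed $n$, write $X=X_n$, $x_c=X/c$ and $\alpha_c=\alpha_{n,c}$. Since $\sum_{c\le C}(n^2,c)\le C\tau(n^2)$, we have, for $0<C\le X$,
\begin{equation}\label{eq:alpha}
\sum_{c\le C}|\alpha_c|c^{1/2}\ll X^\eps C,\qquad\sum_{c\le C}|\alpha_c|^2\ll X^\eps,\qquad\sum_{c\ge C}\frac{|\alpha_c|}c\ll X^\eps C^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:moments}\textup{(1)}]
For $K\le q^{1/6}$ the claim follows from \eqref{eq:katz}, so let $K>q^{1/6}$. By Lemma~\ref{lem:trace}, it suffices to show that the $\ell^2$ norm of
$(\cT_k(Q))_{k\le K}$ is $O(Kq^{1/12+\eps})$ for each parity and for $Q\in\{q,q/p^2\}$.

Let $\mathbf v(x)$ be the vector $(i^{-k}(k+1)J_{k+1}(x))_{k\le K}$. The characters $\chi_k$ are orthonormal, and $\cos\theta(g)$ has bounded density on
$[-1,1]$. So \eqref{eq:wave} gives, for every finite set $\mathcal C$ of moduli,
\begin{equation}\label{eq:parseval}
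\Bigl\|\sum_{c\in\mathcal C}\alpha_c\mathbf v(x_c)\Bigr\|^2\ll\int_{-1}^1\Bigl|\sum_{c\in\mathcal C}\alpha_cx_ce^{-ix_cy}\Bigr|^2dy .
\end{equation}
In particular $\|\mathbf v(x)\|\ll x$. Put $x_*=Kq^{1/12}$, and split $\sum_c\alpha_c\mathbf v(x_c)$ into three ranges.

\emph{The range $x_c>x_*$.} Here \eqref{eq:J} gives $\|\mathbf v(x_c)\|\ll K^{3/2}(c/X)^{1/2}$. By \eqref{eq:alpha}, this part has norm
\[
\ll K^{3/2}X^{1/2+\eps}/x_*=K^{1/2}q^{-1/12}X^{1/2+\eps}.
\]

\emph{The range $1\le x_c\le x_*$.} The frequency $x_c$ is at distance $\gg X/c^2$ from all the others. The mean value theorem of Montgomery and
Vaughan \cite[Cor.~2]{MV} therefore bounds the right side of \eqref{eq:parseval} by a constant times
\[
\sum_c|\alpha_c|^2x_c^2\Bigl(1+\frac{c^2}X\Bigr)=\sum_c|\alpha_c|^2(x_c^2+X)\ll X^\eps(x_*^2+X),
\]
where $c$ runs over the present range, so that $c\le X$.

\emph{The range $x_c<1$.} By $\|\mathbf v(x)\|\ll x$ and \eqref{eq:alpha}, this part has norm $O(X^{1/2+\eps})$.

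Since $K>q^{1/6}$, the three ranges together give
\[
\Bigl\|\sum_c\alpha_c\mathbf v(x_c)\Bigr\|\ll X^\eps\bigl(K^{1/2}q^{-1/12}X^{1/2}+Kq^{1/12}\bigr).
\]
Sum over $n$ with the weights $|\beta_n|$, and recall that $X\asymp nq^{1/2}$. Lemma~\ref{lem:decomp} then yields
\[
\Bigl(\sum_{k\le K}|\cT_k(Q)|^2\Bigr)^{1/2}\ll q^\eps\bigl(K^{1/2}Y^{1/2}q^{1/6}+Kq^{1/12}+K^{3/2}Y^{-1/2}\bigr).
\]
With $Y=Kq^{-1/6}$, all three terms equal $Kq^{1/12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}\textup{(2)}]
Subtracting a constant from $\Phi$ and rescaling, we may assume that $\int\Phi\,dm=0$ and $\|\Phi\|_1\le1$. Then $\chi_k*\Phi=0$ unless $1\le k\le K$, and
$\|\chi_k*\Phi\|_\infty\le k+1$. Moreover $(\tilde\mu_q-m)*\Phi$ is the sum of $\widehat{\mu_q}(k)\,\chi_k*\Phi$ over all $1\le k\le K$.

For $K\le q^{1/8}$ the claim follows from \eqref{eq:katz}, so let $K>q^{1/8}$. The error term in Lemma~\ref{lem:trace} contributes $O(K^3/q)$, which is
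admissible. It remains to show, for each parity and each $Q$, that
\begin{equation}\label{eq:supgoal}
\Bigl\|\sum_{k\le K}\cT_k(Q)\,\chi_k*\Phi\Bigr\|_\infty\ll K^2q^{1/8+\eps}.
\end{equation}

Let $\Xi_x=\sum_{k\le K}i^{-k}(k+1)J_{k+1}(x)\,\chi_k*\Phi$. By \eqref{eq:wave},
\[
\Xi_x=\frac x4\bigl(e^{-ix\cos\theta}\pm e^{ix\cos\theta}\bigr)*\Phi,
\]
with the sign determined by the parity. Hence $\|\Xi_x\|_\infty\le x/2$. For $x\ge4K^2$, the bound \eqref{eq:J} gives instead
$\|\Xi_x\|_\infty\ll K^3x^{-1/2}$. Split the sum over $c$ at $C=X/(4K^2)$ and use \eqref{eq:alpha}:
\[
\sum_c|\alpha_c|\,\|\Xi_{x_c}\|_\infty\ll X^\eps\bigl(K^3X^{-1/2}C+XC^{-1/2}\bigr)\ll KX^{1/2+\eps}.
\]
We sum over $n$ as before, and bound $\sum_k(k+1)|\mathcal R_k|$ by Cauchy--Schwarz. The left side of \eqref{eq:supgoal} is then
\[
\ll q^\eps\bigl(KY^{1/2}q^{1/4}+K^3Y^{-1/2}\bigr).
\]
The choice $Y=K^2q^{-1/4}$ lies in $[1,q]$ and proves \eqref{eq:supgoal}.
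\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofs}

(1) By \eqref{eq:katz}, the measure $\tilde\mu_q$ satisfies \eqref{eq:gap} with $\eta=q^{-1/2}$. Apply Theorem~\ref{thm:B} with $d=3$, and then
\eqref{eq:lip}.

(2) We may assume that $q$ is large and $\eps<\frac1{12}$. We apply Proposition~\ref{prop:flow} to $\tilde\mu_q$. Let $q^{-5/12}\le u\le u_0$ and
$K=q^\eps/u$, so that $1\le K\le q^{1/2}$. Let $\Phi$ be the projection of $\Phi_{u,i}$ to the representations $\Sym^k$ with $k\le K$.
Lemma~\ref{lem:bump}, with $A$ large in terms of $\eps$, gives $\|\Phi_{u,i}-\Phi\|_\infty\ll q^{-1}$. Hence $\|\Phi\|_1\ll1$. By Young's inequality,
\[
\|(\tilde\mu_q-m)*\Phi\|_2\le\Bigl\|\sum_{k=1}^{\lfloor K\rfloor}\widehat{\mu_q}(k)\chi_k\Bigr\|_2\|\Phi\|_1\ll\Bigl(\sum_{k=1}^{\lfloor K\rfloor}|\widehat{\mu_q}(k)|^2\Bigr)^{1/2}.
\]
Theorem~\ref{thm:moments} now gives
\[
a(u)\ll q^{-5/12+\eps}u^{-1},\qquad b(u)\ll q^{-3/8+\eps}u^{-2}\qquad(q^{-5/12}\le u\le u_0).
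\]
Also $b(u_0)\ll q^{-1/2}$ by \eqref{eq:ab}. Take $v=q^{-5/12}$ in \eqref{eq:flow2}, and split the integral in \eqref{eq:flow1} at $u=q^{-3/16}$. With
\eqref{eq:lip} we obtain
\[
W_2(\mu_q^\theta,\ST^\theta)\le v+\|(D-v)_+\|_{L^2}\ll q^{-5/12+\eps},\qquad W_\infty(\mu_q^\theta,\ST^\theta)\ll q^{-3/16+\eps}.
\]
The first bound and Lemma~\ref{lem:23} give $W_\infty(\mu_q,\ST)\ll q^{-5/18+\eps}$. The bounds for $2<s<\infty$ follow from \eqref{eq:interp}.

(3) Katz \cite[Thm.~11.1 and Ch.~13]{Katz} determined $G$ and proved that $|\sum_a\chi_\pi(\Theta_a)|\le d_\pi\sqrt q/n$ for every nontrivial
irreducible $\pi$. So $\mu_{n,q}$ satisfies \eqref{eq:gap} with $\eta=q^{-1/2}$, and Theorem~\ref{thm:B} applies.\qed

\subsection*{An arithmetic family that attains the rate}
The exponents in Theorem~\ref{thm:A}(1) for $s>3$ cannot be improved for all families with monodromy $\mathrm{SL}_2$ and bounded conductor.

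\begin{cor}\label{cor:legendre}
Let $q=p^2$ with $p$ an odd prime. Let $\mu$ be the distribution of the normalized Frobenius traces of the curves $y^2=x(x-1)(x-\lambda)$ over
$\F_q$, for $\lambda\in\F_q\smallsetminus\{0,1\}$. Then
\[
W_s(\mu^\theta,\ST^\theta)\asymp_sq^{-\frac16-\frac1{2s}}\qquad(3<s\le\infty).
\]
\end{cor}
\begin{proof}
By Deligne's theorem, $|\widehat\mu(k)|\ll(k+1)q^{-1/2}$ (see \cite[Cor.~7.5]{Rah}). So Theorem~\ref{thm:B} gives the upper bound. The $(p-1)/2$
supersingular values of $\lambda$ all lie in $\F_{p^2}$, and each has Frobenius trace $(-1)^{(p-1)/2}\,2p$ \cite[Prop.~2.2]{AT}. Thus $\mu^\theta$ has an atom of
mass $\gg q^{-1/2}$ at $0$ or at $\pi$. The argument of \S\ref{ss:atom} gives the lower bound.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{enumerate}
\item Can the exponent $\frac13$ for $W_2$ be exceeded in some characteristic $p\ge5$, or over prime fields? Lemma~\ref{lem:trace} rests on the
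sums being Frobenius traces of elliptic curves, and we know no substitute for it in these cases.
\item Is $W_2(\mu_q,\ST)\ll q^{-1/2+\eps}$ in characteristics $2$ and $3$? The exponent $\frac12$ would be best possible, since the values of $\Kl(a;q)$
are at least $3q^{-1/2}$ apart. Any improvement of $\frac5{12}$ by our method needs a saving over \eqref{eq:katz} for $k$ near $q^{1/6}$, where
Theorem~\ref{thm:moments}(1) gives none.
\item For $n\ge3$, what are the optimal consequences of \eqref{eq:gap} for the law of the trace alone? For $\SU_2$ they are stronger than those on the
group when $s>3$ \cite[Thm.~B]{Rah}.
\end{enumerate}

\end{document}
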